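\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sect}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
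\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title[Gersten exactness without a presentation lemma]
{Gersten exactness for henselian local rings without a presentation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schmidt and Strunk on the Nisnevich Gersten complex of an $\A^1$-invariant cohomology theory over a Dedekind scheme.
Gabber's presentation lemma is replaced by translation along a monomial curve in arbitrary \'etale coordinates.
The proof needs no assumption on the residue fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an $\A^1$-invariant cohomology theory with Nisnevich descent on smooth schemes over a base $S$.
Let $X/S$ be smooth of dimension $d$, and let $Y=\Spec(\OO^h_{X,x})$ be its henselization at a point.
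Filtering by the codimension of supports produces the Gersten complex
\begin{equation}\label{eq:intro}
0\to E^n(Y)\to\bigoplus_{z\in Y^{(0)}}E^n_z(Y)\to\bigoplus_{z\in Y^{(1)}}E^{n+1}_z(Y)\to\cdots\to\bigoplus_{z\in Y^{(d)}}E^{n+d}_z(Y)\to0 .
\end{equation}
Over a field it is exact by the work of Colliot-Th\'el\`ene, Hoobler and Kahn \cite{CTHK}, which rests on Gabber's presentation lemma \cite{Gab}.
Schmidt and Strunk \cite[Theorem~5.12]{SS19} obtained a conditional exactness theorem over Dedekind schemes with infinite residue fields, using their relative presentation lemma \cite[Theorem~2.1]{SS18}.

\medskip

A presentation of a closed subset $Z\subseteq X$ is an \'etale map from a neighbourhood of $x$ to some $\A^1_V$ which embeds $Z$ as a subscheme finite over $V$.
The difficulty is to find coordinates that are at once \'etale, in good position with respect to $Z$, and sufficient to generate the residue field of $x$.
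Over more general bases, presentations were constructed by Deshmukh, Hogadi, Kulkarni and Yadav \cite{DHKY} and by Druzhinin \cite{Dru}, and applied to Gersten complexes in \cite{DKY}.
The shortest treatment we know in full generality is that of Bouis and Kundu \cite[Corollary~2.2]{BK}.
They lift a presentation from the fibre, where it exists by the theorems of Gabber and of Hogadi and Kulkarni \cite{HK}.

\medskip

The purpose of this note is to show that the theorem of Schmidt and Strunk requires no presentation of $Z\subseteq X$, not even over a field.
We prove it in the following form (see Theorem~\ref{thm:main} and Corollary~\ref{cor:sheaf}).

\begin{theorem*}
Let $S$ be a noetherian scheme of dimension at most one, for instance a Dedekind scheme, and let $E$, $X$ and $Y$ be as above.
\begin{enumerate}
\item The complex \eqref{eq:intro} can have cohomology only at $E^n(Y)$ and at the sum over $Y^{(1)}$.
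\item These two cohomology groups are the images, in degrees $n$ and $n+1$, of the forget support map
\[
E^*_{Y_\Sigma}(Y)\to E^*(Y)
\]
for the special fibre $Y_\Sigma$.
In particular, \eqref{eq:intro} is exact if this map is zero.
\end{enumerate}
\end{theorem*}

The idea is to move the point $x$ and leave the coordinates alone.
Take any \'etale map $f\colon X\to\A^r_S$.
The equation
\[
f(y')=f(y)+(t,t^b,\dots,t^{b^{r-1}})
\]
defines $y'$ as a function of $(y,t)$ on an \'etale neighbourhood of the zero section of $\A^1_X$, with $y'=y$ for $t=0$.
For large $b$, the path starting at $x$ meets $Z$ only finitely often.
Hence, Nisnevich-locally, a class supported on $Z$ pulls back to a class on $\A^1_X$ whose support is finite over $X$ and avoids $t=1$.
It remains to compare $t=0$ with $t=1$.

As the origin is a rational point of $\A^1_{k(x)}$, it does not matter whether $k(x)$ is finite or inseparable over the base, or whether $x$ is closed.
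The deepest geometric input is that a quasi-finite morphism becomes finite \'etale-locally.
It enters in Lemma~\ref{lem:finite}, a routine argument which also forms the last part of the proof of \cite[Corollary~2.2]{BK}.
Compared with the route through \cite{BK}, the presentation theorems over fields and the lifting of coordinates are thus replaced by the single fibre product of Lemma~\ref{lem:translation}.
The usual argument on $\PP^1$ and the reduction to a henselian base disappear.

\medskip

The individual ingredients have a history.
Base change along the diagonal goes back to Quillen \cite[\S7, Theorem~5.11]{Qui}.
Comparing the sections $0$ and $1$ of an affine line over the local scheme itself is the format of Panin's moving lemmas \cite[\S8]{Pan17}, \cite{Pan22}.
Moving by translation is familiar from the work of Bloch and Levine (see \cite[\S3.3]{Lev}).
The exponents are those of Kronecker's substitution and of Nagata's proof of Noether normalization.
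Over a field, a coordinate change of Nagata's type is combined with henselian splitting in \cite[Lemma~4.1]{Hur}.
Our contribution is to combine these ideas so that no presentation is needed; finite residue fields could also be reached by inserting \cite{BK} into \cite{SS19}.
For theories with transfers there are stronger, Zariski-local results, see \cite{GL} for $K$-theory and \cite{DKO} for motivic $\PP^1$-spectra.

\medskip

Section~\ref{sec:prelim} fixes notation and states the standard facts we use.
Sections~\ref{sec:coniveau} and~\ref{sec:gersten} recall, with proofs, the formal construction of the Gersten complex as in \cite{CTHK,SS19}.
The proof of the theorem is in Section~\ref{sec:efface}.
Section~\ref{sec:etale} deduces the Bloch--Ogus theorem of \cite{SS19} for \'etale cohomology.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a noetherian scheme and $\Sm_S$ is the category of smooth $S$-schemes of finite type.
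The objects of the small Nisnevich site $X_\Nis$ are the \'etale $X$-schemes of finite type.
We write $i_0,i_1\colon X\to\A^1_X$ for the sections $t=0$ and $t=1$.

\subsection{Supports}

\begin{definition}
A \emph{cohomology theory} is a presheaf of spectra $E$ on $\Sm_S$ such that $E(\emptyset)\simeq *$, Nisnevich distinguished squares are sent to homotopy pullback squares, and all maps $E(X)\to E(\A^1_X)$ are equivalences.
For $Z\subseteq X$ closed, $E^n_Z(X)$ denotes $\pi_{-n}$ of the homotopy fibre of $E(X)\to E(X\setminus Z)$.
We put $E^n(X):=E^n_X(X)$.
\end{definition}

\begin{sect}
Up to object-wise fibrant replacement, these are the $\A^1$-Nisnevich local fibrant spectra of \cite{SS19}.
An $S$-morphism $g\colon X'\to X$ with $g^{-1}(Z)\subseteq Z'$ induces a map $g^*\colon E^n_Z(X)\to E^n_{Z'}(X')$, compatibly with composition.
For $g=\id$ this is the \emph{forget support map}.
We use only the following properties.
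\begin{enumerate}
\item[(E1)] We have $E^n_\emptyset(X)=0$, and for $Z\subseteq Z'$ there is a natural exact sequence
\[
\cdots\to E^n_Z(X)\to E^n_{Z'}(X)\to E^n_{Z'\setminus Z}(X\setminus Z)\to E^{n+1}_Z(X)\to\cdots.
\]
\item[(E2)] If $g\colon X'\to X$ is \'etale and $g^{-1}(Z)\to Z$ is an isomorphism of reduced schemes, then $g^*\colon E^n_Z(X)\to E^n_{g^{-1}(Z)}(X')$ is bijective.
\item[(E3)] The maps $i_0^*,i_1^*\colon E^n_{\A^1_Z}(\A^1_X)\to E^n_Z(X)$ are equal.
\end{enumerate}
Here (E1) is formal and (E2) is Nisnevich descent.
In (E3), both maps are inverse to the pullback along the projection.
For disjoint closed subsets, (E2) splits the sequence (E1) and gives $E^n_{Z_1\sqcup Z_2}(X)=E^n_{Z_1}(X)\oplus E^n_{Z_2}(X)$.
\end{sect}

\subsection{Codimension}

The codimension of a point $z\in X$ is $\dim\OO_{X,z}$, and $X^{(s)}$ is the set of points of codimension $s$.
For $Z\subseteq X$ closed, $\codim(Z,X)$ is the infimum of the codimensions of its points.
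If a flat morphism $X'\to X$ of noetherian schemes sends $z'$ to $z$, then by \cite[Tag 00ON]{Stacks}
\begin{equation}\label{eq:dim}
\dim\OO_{X',z'}=\dim\OO_{X,z}+\dim\OO_{X'_z,z'}.
\end{equation}

\subsection{Nisnevich neighbourhoods}

\begin{sect}
A \emph{Nisnevich point} of $X$ is a pair $(U,u)$ with $U\in X_\Nis$ and $u\in U$.
It is a \emph{Nisnevich neighbourhood} of $x\in X$ if $u$ lies over $x$ and $k(u)=k(x)$.
The limit of these neighbourhoods is the noetherian scheme $Y=X^h_x$, and we write $F(Y)$ for the stalk $\colim F(U)$ of a presheaf $F$.
Likewise, an open $V\subseteq Y$ and a closed $Z\subseteq V$ come from some neighbourhood, and $E^n_Z(V)$ means the corresponding colimit.
A complex of sheaves on $X_\Nis$ is exact if and only if its stalks at all Nisnevich points are exact.
\end{sect}

\begin{sect}\label{para:zmt}
We need the \'etale localization of quasi-finite morphisms \cite[Tag 02LK]{Stacks}.
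\emph{Let $W\to X$ be of finite type and let $w$ be an isolated point of the fibre over $x\in X$.
Then there are a Nisnevich neighbourhood $(U,u)$ of $x$ and an open subscheme $W'\subseteq W\times_XU$ which is finite over $U$ and has exactly one point over $u$, this point lying over $w$.}
\end{sect}

\section{The coniveau filtration}\label{sec:coniveau}

\begin{definition}
Let $E$ be a cohomology theory and $X\in\Sm_S$.
For $U\in X_\Nis$ and $z\in U$, let $E^n_z(U)$ be the colimit of the groups $E^n_{\overline{\{z\}}\cap V}(V)$ over the open neighbourhoods $V$ of $z$.
For $s\geq0$ put
\[
F^n_s(U):=\colim_{\codim(Z,U)\geq s}E^n_Z(U),\qquad
C^n_s(U):=\bigoplus_{z\in U^{(s)}}E^n_z(U).
\]
Morphisms in $X_\Nis$ have finite fibres and preserve the codimension of points, so these are presheaves on $X_\Nis$.
Note that $F^n_0=E^n$.
\end{definition}

\begin{lemma}\label{lem:les}
There are long exact sequences of presheaves
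\[
\cdots\to F^n_{s+1}\xrightarrow{\alpha_s}F^n_s\xrightarrow{\beta_s}C^n_s\xrightarrow{\gamma_s}F^{n+1}_{s+1}\to\cdots.
\]
\end{lemma}

\begin{proof}
Take the filtered colimit of (E1) over all pairs $Z\subseteq Z'$ of closed subsets of $U$ of codimension at least $s+1$ and $s$, respectively.
We have to identify the third term.
For fixed $Z'$, the set $T=Z'\cap U^{(s)}$ consists of generic points of $Z'$, and $Z$ runs through the closed subsets of $Z'$ that avoid $T$.
For large $Z$, the set $Z'\setminus Z$ is the disjoint union of the sets $\overline{\{z\}}\setminus Z$ with $z\in T$.
By additivity and (E2), the colimit over $Z$ is $\bigoplus_{z\in T}E^n_z(U)$.
The colimit over $Z'$ is then $C^n_s(U)$.
\end{proof}

\begin{proposition}\label{prop:flabby}
The presheaf $C^n_s$ is a flabby sheaf, that is, a sheaf with $H^p(U_\Nis,C^n_s)=0$ for all $p>0$ and all $U\in X_\Nis$.
\end{proposition}

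\begin{proof}
Write $C^n_s=\bigoplus_{z\in X^{(s)}}C_z$, where $C_z(U)=\bigoplus_{u\in U_z}E^n_u(U)$.
By (E2), the group $E^n_u(U)$ does not change on passing to a Nisnevich neighbourhood of $u$, so it is a functor of the $X$-scheme $U^h_u$.
Finite \'etale schemes over $X^h_z$ and over $k(z)$ form equivalent categories \cite[Tag 04GK]{Stacks}.
Hence $C_z(U)$ is a functor of the fibre $U_z$.
A Nisnevich cover $U'\to U$ has a section over $U_z$, and such a section contracts the augmented \v{C}ech complex
\[
0\to C_z(U)\to C_z(U')\to C_z(U'\times_UU')\to\cdots.
\]
Summing over $z$, we see that the corresponding complex for $C^n_s$ is exact.
Moreover, $C^n_s$ turns finite disjoint unions into products, and every covering family has a finite subcovering.
So $C^n_s$ is a sheaf, and it is flabby by Cartan's criterion \cite[Tag 03F9]{Stacks}.
\end{proof}

\section{The Nisnevich Gersten complex}\label{sec:gersten}

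\begin{definition}
The \emph{Nisnevich Gersten complex} $\G^\bullet(E,n)$ has the terms $\G^s(E,n):=C^{n+s}_s$ and the differentials $d^s:=\beta_{s+1}\gamma_s$.
The map $\beta_0$ factors through the sheafification $(E^n_X)^\sim$ of $E^n$ on $X_\Nis$.
With $d=\dim X$, we get a complex of sheaves
\begin{equation}\label{eq:sheaf}
0\to(E^n_X)^\sim\to\G^0(E,n)\to\G^1(E,n)\to\cdots\to\G^d(E,n)\to0 .
\end{equation}
\end{definition}

\begin{sect}
This is the complex of \cite[\S4]{SS19}, where the summand of $\G^s(E,n)$ belonging to $z$ is written $\mathfrak z_*\mathfrak z^*E^{n+s}_{Z/X}$.
Its stalk at $x$ is the complex \eqref{eq:intro} for $Y=X^h_x$.
Indeed, the maps from $Y$ to the neighbourhoods $U$ preserve the codimension of points, and a closed subset of $Y$ is the preimage of the closure of its image in any sufficiently small $U$.
So the stalk of the sequence in Lemma~\ref{lem:les} is the sequence obtained by carrying out the same construction on $Y$.
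\end{sect}

\begin{lemma}\label{lem:formal}
Suppose that $\alpha_s\colon F^*_{s+1}(Y)\to F^*_s(Y)$ is zero for all $s\geq1$.
Let $I^n$ be the image of $\alpha_0\colon F^n_1(Y)\to E^n(Y)$.
Then the cohomology of \eqref{eq:intro} is $I^n$ at $E^n(Y)$, is $I^{n+1}$ at the sum over $Y^{(1)}$, and is zero elsewhere.
\end{lemma}

\begin{proof}
We work on stalks.
The first map has kernel $\ker\beta_0=I^n$.
For every $s\geq0$ the map $\beta_{s+1}$ is injective, so $\ker d^s=\ker\gamma_s=\im\beta_s$.
For $s=0$ this is exactness at $\G^0$.
For $s\geq1$, the injection $\beta_s$ identifies the cohomology at $\G^s$ with
\[
\coker\gamma_{s-1}\cong\im\bigl(\alpha_{s-1}\colon F^{n+s}_s(Y)\to F^{n+s}_{s-1}(Y)\bigr).
\]
This group is $I^{n+1}$ for $s=1$ and zero for $s\geq2$.
\end{proof}

\section{Effaceability}\label{sec:efface}

\begin{sect}\label{para:setup}
Let $X\in\Sm_S$ and let $x\in X$ be a point with image $\sigma\in S$.
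Let $Z\subseteq X$ be a closed subset which contains no generic point of the fibre $X_\sigma$.
Up to and including Proposition~\ref{prop:efface}, the noetherian base $S$ is arbitrary.
\end{sect}

\begin{lemma}[Translation]\label{lem:translation}
In the situation of \ref{para:setup}, suppose that there is an \'etale $S$-morphism $f\colon X\to\A^r_S$.
Then there is a commutative diagram
\[
\begin{tikzcd}
& X\arrow[dl,"i_0"']\arrow[d,"\delta"]\arrow[dr,"\id"] & \\
\A^1_X & N\arrow[l,"q"]\arrow[r,"\varphi"'] & X
\end{tikzcd}
\]
in $\Sm_S$ with $q$ \'etale and $\varphi$ smooth, such that $\varphi^{-1}(Z)\cap q^{-1}(\A^1_{k(x)})$ is a finite set.
\end{lemma}

\begin{proof}
Since $\dim Z_\sigma<r$, some nonzero polynomial $P\in k(\sigma)[T_1,\dots,T_r]$ vanishes on $f(Z_\sigma)$.
Choose an integer $b>\deg P$ and put $c(t):=(t,t^b,\dots,t^{b^{r-1}})$.
Let $a\in k(x)^r$ be the value of $f$ at $x$.
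By the uniqueness of expansions in base $b$, the substitution $T\mapsto c(t)$ sends distinct monomials of $P(a+T)$ to distinct powers of $t$.
Therefore
\begin{equation}\label{eq:nonzero}
P(a+c(t))\neq0\quad\text{in }k(x)[t].
\end{equation}
Define $N$ by the pullback square
\[
\begin{tikzcd}
N\arrow[r,"\varphi"]\arrow[d,"q"'] & X\arrow[d,"f"]\\
\A^1_X\arrow[r,"h"] & \A^r_S
\end{tikzcd}
\qquad\text{where } h(y,t):=f(y)+c(t),
\]
and let $\delta:=(i_0,\id)$.
The map $q$ is \'etale because $f$ is.
The map $h$ is the composite of $f\times\id$, the automorphism $(v,t)\mapsto(v+c(t),t)$ of $\A^{r+1}_S$, and a projection.
So $h$ and $\varphi$ are smooth.
Finally, $q$ has finite fibres and maps $\varphi^{-1}(Z)\cap q^{-1}(\A^1_{k(x)})$ into the finite set of zeros of the polynomial \eqref{eq:nonzero}.
\end{proof}

In the next lemma, $N$ is an $X$-scheme by means of $q$.
A subscript $U$ denotes base change along $U\to X$, and we keep the names $q$ and $\delta$ after base change.

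\begin{lemma}\label{lem:finite}
Let $q\colon N\to\A^1_X$ be \'etale of finite type and let $\delta\colon X\to N$ satisfy $q\delta=i_0$.
Let $W\subseteq N$ be a closed subscheme such that $\delta(x)$ is an isolated point of the fibre $W_x$.
Then there are a Nisnevich neighbourhood $(U,u)$ of $x$, an open subscheme $N'\subseteq N_U$ containing $\delta(U)$ and a closed subscheme $D\subseteq\A^1_U$ such that
\begin{enumerate}
\item $D$ is finite over $U$ and disjoint from $i_1(U)$, and
\item $N'\cap W_U=N'\cap q^{-1}(D)$, and $q$ maps this scheme isomorphically onto $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{para:zmt}, we find $(U,u)$ and an open $W'\subseteq W_U$, finite over $U$, whose only point over $u$ is $\delta(u)$.
Thus $W'_u=\Spec B$ for a local artinian ring $B$ with residue field $k(u)$.
The map $W'_u\to\A^1_{k(u)}$ is unramified and its image is the origin.
So $t$ generates the maximal ideal of $B$, and hence generates $B$ as a $k(u)$-algebra.
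By Nakayama's lemma, $\OO_U[t]\to\OO_{W'}$ becomes surjective after shrinking $U$ around $u$.
Then $q$ maps $W'$ isomorphically onto a closed subscheme $D\subseteq\A^1_U$.

A section of an \'etale morphism is an open immersion, so $W'$ is open in $q^{-1}(D)$.
Let $N'$ be the complement in $N_U$ of the two closed sets $W_U\setminus W'$ and $q^{-1}(D)\setminus W'$.
Then (2) holds.
The closed subsets $\delta^{-1}(N_U\setminus N')$ and $i_1^{-1}(D)$ of $U$ do not contain $u$.
We finish by removing them from $U$.
\end{proof}

\begin{proposition}\label{prop:efface}
In the situation of \ref{para:setup}, there are a Nisnevich neighbourhood $g\colon(U,u)\to(X,x)$ and a closed subset $Z'\subseteq U$ containing $g^{-1}(Z)$, with $\codim(Z',U)\geq\codim(Z,X)-1$, such that
\[
g^*\colon E^n_Z(X)\to E^n_{Z'}(U)
\]
is zero for every cohomology theory $E$ and every $n$.
\end{proposition}

\begin{proof}
If $x\notin Z$, take $U=X\setminus Z$ and $Z'=\emptyset$.
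Suppose that $x\in Z$.
After shrinking $X$ around $x$, there is an \'etale map $X\to\A^r_S$.
Apply Lemma~\ref{lem:translation}, and then Lemma~\ref{lem:finite} to $W:=\varphi^{-1}(Z)$ with its reduced structure.
We obtain maps
\[
q\colon N'\to\A^1_U,\qquad\varphi\colon N'\to X,\qquad\delta\colon U\to N'
\]
with $q$ \'etale, $\varphi$ smooth, $q\delta=i_0$ and $\varphi\delta=g$.
Moreover, $W':=\varphi^{-1}(Z)=q^{-1}(D)$ maps isomorphically onto $D$.

Let $Z'$ be the image of $D$ in $U$.
It is closed because $D$ is finite over $U$, and it contains $\delta^{-1}(W')=g^{-1}(Z)$.
Every $z'\in Z'$ is the image of some $w\in W'$.
Applying \eqref{eq:dim} to the smooth relative curve $N'\to U$ and to $\varphi$, we get
\[
\dim\OO_{U,z'}+1\geq\dim\OO_{N',w}\geq\dim\OO_{X,\varphi(w)}\geq\codim(Z,X).
\]

Now let $\xi\in E^n_Z(X)$.
By (E2), there is a class $\zeta\in E^n_D(\A^1_U)$ with $q^*\zeta=\varphi^*\xi$ in $E^n_{W'}(N')$.
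In $E^n_{Z'}(U)$ we then have
\[
g^*\xi=\delta^*\varphi^*\xi=\delta^*q^*\zeta=i_0^*\zeta=i_1^*\zeta=0 .
\]
The fourth equality is (E3), which applies since $D\subseteq\A^1_{Z'}$.
The last one holds since $i_1^{-1}(D)=\emptyset$.
\end{proof}

\begin{sect}
Suppose now that $\dim S\leq1$.
Put $\Sigma:=\{\sigma\}$ if $\sigma$ has codimension one, and $\Sigma:=\emptyset$ if $\sigma$ is a generic point of $S$.
In both cases $\Sigma$ is closed in $S$.
The \emph{special fibre} $V_\Sigma$ of an $S$-scheme $V$ is the preimage of $\Sigma$.
\end{sect}

\begin{theorem}\label{thm:main}
Let $S$ be noetherian of dimension at most one, $E$ a cohomology theory, $X\in\Sm_S$ and $Y=X^h_x$ for a point $x\in X$.
Put
\[
J^n:=\im\bigl(E^n_{Y_\Sigma}(Y)\to E^n(Y)\bigr).
\]
Then the cohomology of \eqref{eq:intro} is $J^n$ at $E^n(Y)$, is $J^{n+1}$ at the sum over $Y^{(1)}$, and is zero elsewhere.
\end{theorem}

\begin{proof}
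An element of a stalk is represented on some Nisnevich neighbourhood of $x$, which we may rename $X$.
By \eqref{eq:dim}, the generic points of $X_\sigma$ have codimension $\dim\OO_{S,\sigma}\leq1$ in $X$.
So Proposition~\ref{prop:efface} applies to every closed subset of codimension at least $2$, and shows that $\alpha_s\colon F^*_{s+1}(Y)\to F^*_s(Y)$ is zero for $s\geq1$.
By Lemma~\ref{lem:formal}, it remains to prove $I^n=J^n$.
Since $\codim(X_\Sigma,X)\geq1$, we have $J^n\subseteq I^n$.

Conversely, represent an element of $I^n$ by a class $\xi\in E^n(X)$ which vanishes on $X\setminus Z$, where $\codim(Z,X)\geq1$.
Let $Z_1$ be the closure of $Z\setminus X_\Sigma$.
No generic point $\eta$ of $X_\sigma$ lies in $Z_1$.
Indeed, if $\Sigma=\emptyset$, then $\eta$ has codimension $0$.
Otherwise $\eta$ has codimension $1$, so it could only be a generic point of $Z_1$, and these lie outside $X_\Sigma$.

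Base change preserves distinguished squares and affine lines, so
\[
\tilde E(V):=E(V\setminus V_\Sigma)
\]
is again a cohomology theory on $\Sm_S$.
The image of $\xi$ in $\tilde E^n(X)$ vanishes in $\tilde E^n(X\setminus Z_1)=E^n(X\setminus(Z\cup X_\Sigma))$, so it lifts to $\tilde E^n_{Z_1}(X)$.
By Proposition~\ref{prop:efface} for $\tilde E$ and $Z_1$, it vanishes in $\tilde E^n(U)=E^n(U\setminus U_\Sigma)$ for some Nisnevich neighbourhood $U$ of $x$.
Hence $\xi|_U$ lifts to $E^n_{U_\Sigma}(U)$, and our element lies in $J^n$.
\end{proof}

\begin{corollary}\label{cor:sheaf}
Let $S$, $E$ and $X$ be as in Theorem~\ref{thm:main}, and let $d=\dim X$.
The complex \eqref{eq:sheaf} is exact away from the terms $(E^n_X)^\sim$ and $\G^1(E,n)$.
Suppose that $E^*_{Y_\Sigma}(Y)\to E^*(Y)$ is zero for the henselization $Y$ at every Nisnevich point of $X$.
Then \eqref{eq:sheaf} is a flabby resolution of $(E^n_X)^\sim$, and for all $U\in X_\Nis$ we have
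\[
H^p(U_\Nis,(E^n_X)^\sim)\cong H^p(\G^\bullet(E,n)(U)).
\]
In particular, this group is zero for $p>d$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} at every Nisnevich point, and use Proposition~\ref{prop:flabby}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:sheaf} contains \cite[Theorem~5.12]{SS19}, since a trivial map of spectra is zero on homotopy groups.
For the complex \eqref{eq:intro}, the hypothesis is needed only at $x$.
For the statement about sheaves, the points in loc.\ cit.\ have to be read as Nisnevich points.
To see this, take $X=S=\Spec\mathbb R[[\pi]]$ with closed point $\sigma$, and $E(V)=R\Gamma((V_\sigma)_\et,\mu_3)$.
Then $E$ vanishes on the henselizations at both points of the scheme $X$, and $\G^0(E,0)=0$.
But $(E^0_X)^\sim$ has the nonzero stalk $\mu_3(\mathbb C)$ at the closed point of $\Spec\mathbb C[[\pi]]$.
\end{remark}

\section{A Bloch--Ogus theorem for \'etale cohomology}\label{sec:etale}

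For completeness we deduce the analogue of the Bloch--Ogus theorem \cite{BO} obtained in \cite[\S6]{SS19}.
The Chern class argument for the special fibre is taken from there.

\begin{sect}\label{para:etale}
Let $S$ be a Dedekind scheme and $m$ an integer invertible on $S$.
Let $K$ be a bounded complex of sheaves of $\ZZ/m$-modules on $S_\et$ whose cohomology sheaves are locally constant and constructible.
We denote its pullbacks by $K$ as well.
All cohomology in this section is \'etale, and we use three standard facts.
\begin{enumerate}
\item The presheaf $E(V)=R\Gamma(V_\et,K)$ is a cohomology theory, and \'etale cohomology commutes with the limits of schemes considered above \cite[Exp.~XV and VII]{SGA4}.
\item The cohomology of a henselian local scheme agrees with that of its closed point \cite[Exp.~VIII]{SGA4}.
\item Let $Z\subseteq V$ be a closed immersion of regular noetherian $S$-schemes of pure codimension $s$.
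Then cup product with the cycle class of $Z$ is an isomorphism $H^{n-2s}(Z,K(-s))\to H^n_Z(V,K)$.
This is Gabber's absolute purity theorem \cite{Fuj}.
Its sheaf-theoretic form extends from constant coefficients to $K$ by \'etale localization and d\'evissage.
\end{enumerate}
\end{sect}

\begin{theorem}
In the situation of \ref{para:etale}, let $X\in\Sm_S$ have dimension $d$.
Then $\G^\bullet(E,n)$ is a flabby resolution of the Nisnevich sheafification of $H^n(-,K)$.
For every $x\in X$ and $Y=X^h_x$, there is an exact sequence
\[
0\to H^n(Y,K)\to\bigoplus_{z\in Y^{(0)}}H^n(k(z),K)\to\cdots\to\bigoplus_{z\in Y^{(d)}}H^{n-d}(k(z),K(-d))\to0 .
\]
\end{theorem}

\begin{proof}
If $Y_\Sigma$ is not empty, it is a regular principal divisor in $Y$, and it is henselian local with the same residue field.
In the composite
\[
H^{n-2}(Y,K(-1))\to H^{n-2}(Y_\Sigma,K(-1))\to H^n_{Y_\Sigma}(Y,K)\to H^n(Y,K),
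\]
the first two maps are bijective by (2) and (3).
The composite is cup product with $c_1(\OO(Y_\Sigma))=0$.
So the forget support map is zero in all degrees, and the same argument works at every Nisnevich point.
Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:sheaf}.
For $z\in Y^{(s)}$, fact (3) for the closed point of $\Spec\OO_{Y,z}$ identifies $E^{n+s}_z(Y)$ with $H^{n-s}(k(z),K(-s))$.
\end{proof}

\end{document}
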